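\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Edgeworth expansions for Weierstrass functions]{Sharp Edgeworth expansions for generalized Weierstrass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^{2+\epsilon}$ expanding map of the circle, let $v$ be a $C^{1+\epsilon}$ function, $0<\epsilon<1$, and let $\alpha$ be the bounded solution of $v=\alpha\circ f-Df\cdot\alpha$. De Lima and Smania proved that, unless $\alpha$ is $C^{1+\epsilon}$, the quotient $(\alpha(x+h)-\alpha(x))/(h\sqrt T)$, with $T=-\log|h|$, is asymptotically normal. With no further hypothesis, we show that the error in this limit theorem is $O(T^{-1/2})$, and that the distribution function has an Edgeworth expansion with remainder
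$$O\big(T^{-\frac{1+\epsilon}{2(1-\epsilon)}}\big).$$
Both bounds are attained, the second one for every $\epsilon$.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Hardy \cite{hardy} proved that the Weierstrass series $\sum_k a^k\cos(b^k\pi x)$, $0<a<1$, is nowhere differentiable whenever $ab\ge1$. At the endpoint $ab=1$ the function is almost Lipschitz, and its Newton quotients fluctuate like a random walk that takes one step at each scale. Gamkrelidze \cite{g1,g2} proved a Central Limit Theorem for these quotients and for those of the Takagi function. Such series solve linear instances of the \emph{twisted cohomological equation}
\begin{equation}\label{tce}
v(x)=\alpha(f(x))-Df(x)\alpha(x),
\end{equation}
which also describes the infinitesimal deformations of one-dimensional maps. Our standing assumption is that of de Lima and Smania \cite{ls}:
\begin{itemize}
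\item[\bf(A)] $0<\epsilon<1$, the map $f\colon\mathbb S^1\to\mathbb S^1$ is $C^{2+\epsilon}$ with $|Df|\ge\lambda>1$, the function $v\colon \mathbb S^1\to\R$ is $C^{1+\epsilon}$, and $\alpha$ is the bounded solution of \eqref{tce}.
\end{itemize}
Let $\mu=\rho\,dx$ be the absolutely continuous invariant probability of $f$. Put
$$\phi=-\frac{Dv+\alpha D^2f}{Df},\qquad \tau=\log|Df|,\qquad L=\int\tau\,d\mu,$$
and let $\sigma^2$ be the asymptotic variance of $\phi$. By \cite{ls}, $\alpha$ is $C^{1+\epsilon}$ if $\sigma=0$ and nowhere differentiable otherwise. In the second case write
$$Q_h(x)=\frac{\alpha(x+h)-\alpha(x)}h,\qquad T=-\log|h|,\qquad\varsigma=\frac{\sigma}{\sqrt L},$$
$$F_h(y)=\mu\{x:Q_h(x)\le\varsigma\sqrt T\,y\}.$$
The main theorem of \cite{ls} says that, as $h\to0$, $F_h$ tends to the standard normal distribution function $\Phi$. We first give the rate of convergence.

\begin{theorem}[Berry--Esseen Theorem for the modulus of continuity]\label{BE}
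Assume {\bf(A)} and $\sigma\ne0$. There is $C$ such that, for $0<|h|\le1/2$,
$$\sup_y|F_h(y)-\Phi(y)|\le\frac{C}{\sqrt{-\log|h|}}.$$
\end{theorem}

This follows from a much more precise statement. Since $\sigma\neq0$, there is at most one $\kappa\in\R$ such that
\begin{equation}\label{res}
\tau=L+\kappa\phi+w\circ f-w\quad\text{for some H\"older function }w.
\end{equation}
We say that $(f,v)$ has \emph{type I} if there is no such $\kappa$, \emph{type II} if \eqref{res} holds with $\kappa=0$ (for instance, if $f$ is linear), and \emph{type III} if it holds with $\kappa\ne0$. For type I we set $\kappa=0$. With $P$ the topological pressure, define the analytic germ $\beta$ by
$$P\big(z\phi-(1+\beta(z))\tau\big)=0,$$
so that $\beta(z)=\varsigma^2z^2/2+O(z^3)$. Finally, let
$$\nu=\frac{\epsilon}{1-\epsilon},\qquad\text{so that}\qquad \frac12+\nu=\frac{1+\epsilon}{2(1-\epsilon)}.$$

\begin{theorem}[Edgeworth expansion for the modulus of continuity]\label{main}
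Assume {\bf(A)} and $\sigma\neq0$, and fix the sign of $h$. There are polynomials $P_j(y,\theta)$ in $y$, whose coefficients are continuous periodic functions of $\theta$, such that as $h\to0$, uniformly in $y$,
$$F_h(y)=\Phi(y)+\Phi'(y)\sum_{1\le j<1+2\nu}\frac{P_j\big(y,\,T-\kappa\varsigma\sqrt T\,y\big)}{T^{j/2}}+O\big(T^{-\frac12-\nu}\big).$$
For type I the $P_j$ do not depend on $\theta$. For types I and II,
\begin{equation}\label{P1}
P_1=\frac1\varsigma\int\alpha\,D\rho\,dx+\frac{\beta'''(0)}{6\varsigma^3}(1-y^2).
\end{equation}
For type III the expansion holds with $\nu$ replaced by any positive number.
\end{theorem}

In particular the expansion holds to every order if $f$ is $C^3$ and $v$ is $C^2$. Under {\bf(A)} alone, no choice of continuous correction terms gives a better remainder.

\begin{theorem}[Optimality]\label{opt}
For every $\epsilon\in(0,1)$ there are $(f,v)$ satisfying {\bf(A)} with $\sigma\ne0$, a constant $c>0$, and a sequence $h\to0$ along which $F_h$ has a jump of size at least $cT^{-\frac12-\nu}$.
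\end{theorem}

\begin{corollary}[Local Limit Theorem]\label{llt}
For types I and II, uniformly in $q\in\R$ and $0<\delta\le1$,
$$\mu\{q<Q_h\le q+\delta\}=\frac{\delta}{\varsigma\sqrt T}\,\Phi'\Big(\frac q{\varsigma\sqrt T}\Big)+O\Big(\frac\delta T+T^{-\frac12-\nu}\Big).$$
\end{corollary}

So the Gaussian density is visible on windows of any length $\delta\gg T^{-\nu}$, and by Theorem \ref{opt} this scale is the right one.

\begin{remark}
Theorem \ref{BE} is also optimal. Take $f(x)=2x$ and the Weierstrass function $\alpha(x)=\sum_{n\ge0}\sin(2\pi2^nx)/(2\pi2^n)$. Then $\phi(x)=\cos2\pi x$, $\sigma^2=1/2$ and $L\beta'''(0)=3\int\phi^2\,(\phi\circ f)\,dx=3/4$. Hence \eqref{P1} gives
$$\lim_{h\to0}\sqrt T\,\sup_y|F_h(y)-\Phi(y)|=\tfrac14\sqrt{(\log2)/\pi}.$$
\end{remark}

The Central Limit Theorem of \cite{ls} was extended to piecewise expanding maps by Grotta-Ragazzo and Smania \cite{gs}. Marmi and Smania \cite{ms} obtained a related theorem in their study of the equation twisted by a fractional power of $Df$. These results come without a rate, and we know of no earlier rate under {\bf(A)}.

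Much more is known for sums with a \emph{fixed} number of terms. Coelho and Parry \cite{cp} obtained the first Edgeworth term for H\"older observables. Fernando and Liverani \cite{fl} and Fernando and P\`ene \cite{fp} obtained higher terms under hypotheses on the transfer operator at high frequencies. The closest work is that of Dolgopyat and Hafouta \cite{dh}, who discovered the threshold $1+2\nu=(1+\epsilon)/(1-\epsilon)$. For $\epsilon$-H\"older functionals of uniformly elliptic Markov chains on compact manifolds, they prove expansions with error $o(n^{-r/2})$ for integers $r<1+2\nu$. They also use Cantor functions to show that the expansions can fail for $r>1+2\nu$. See also Hafouta \cite{haf}. Our proof of Theorem \ref{opt} adapts their example.

Theorem \ref{main} differs from these results in two ways. First, $Q_h$ is a Birkhoff sum with a \emph{random} number of terms, plus a bounded error which affects every $P_j$. We handle both with an exact renewal equation. Second, the remainder is obtained at the threshold itself, with no loss, not even a logarithmic one. This rests on Proposition \ref{cancel}.

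\begin{remark}
The example in Theorem \ref{opt} is linear. We do not claim that the exponent is optimal for each individual nonlinear $f$, nor that the periodic terms allowed in Theorem \ref{main} are always present.
\end{remark}

\section{A renewal equation for the Newton quotient of $\alpha$}

We write $S_n\psi=\sum_{j<n}\psi\circ f^j$. The norm and the H\"older seminorm of $C^\epsilon=C^\epsilon([0,1])$ are $\|\cdot\|_\epsilon$ and $[\,\cdot\,]_\epsilon$. Constants $C,c>0$ may change from line to line and never depend on $T$, which is taken large.

If $f$ reverses orientation, we replace $(f,v)$ by $(f^2,v\circ f+(Df\circ f)v)$. This replaces $\phi,\tau$ by $S_2\phi,S_2\tau$ and changes none of $\alpha,\mu,\varsigma,\beta,\kappa$ or the type. So we assume that $f$ has degree $d\ge2$ and fixes $0\in\R/\Z$.

We use the following facts from \cite[Propositions 1.1 and 2.3, Lemma 2.7]{ls}. The function $\alpha$ is H\"older with every exponent less than one, $\phi$ is $\epsilon$-H\"older, $\int\phi\,d\mu=0$, and
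\begin{equation}\label{birk}
Q_h(x)=S_{N(x,h)}\phi(x)+O(1)\qquad(0<|h|<1),
\end{equation}
where $N(x,h)$ is the largest $n$ with $|h|Df^n(x)<1$.

The sign of $h$ being fixed, put $Q(x,u)=Q_{\pm e^u}(x)$ for $u\le0$ and $Q(x,u)=0$ for $u\ge0$. The two definitions agree at $u=0$. Our object of study is
$$\chi_T(t)=\int e^{itQ(x,-T)}\,d\mu(x).$$
Fix a smooth $\eta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $z\in\mathbb C$ set
$$G_z(x,u)=\eta(u)e^{zQ(x,u)}-\eta(u+\tau(x))\,e^{z\phi(x)+zQ(f(x),u+\tau(x))}.$$
This section is devoted to the following exact form of \eqref{birk}.

\begin{proposition}\label{renew}
For $T\ge1$,
\begin{equation}\label{req}
e^{zQ(x,-T)}=\sum_{n\ge0}e^{zS_n\phi(x)}G_z\big(f^n(x),S_n\tau(x)-T\big).
\end{equation}
Moreover $G_z(x,u)=0$ for $u\ge0$. If $|\re z|$ is small, $\epsilon'<1$ and $|u-u'|\le1$, then
\begin{align*}
|G_z(x,u)|&\le C(1+|z|)e^{\epsilon u/2},\\
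|G_z(x,u)-G_z(x,u')|&\le C_{\epsilon'}(1+|z|)e^{C|\re z||u|}|u-u'|^{\epsilon'}.
\end{align*}
\end{proposition}

\begin{lemma}\label{Q}
We have $|Q(x,u)|\le C(1+|u|)$, and $|Q(x,u)-Q(x,u')|\le C_{\epsilon'}|u-u'|^{\epsilon'}$ for $\epsilon'<1$ and $|u-u'|\le1$. For $u\le-\max\tau$,
\begin{equation}\label{step}
Q(x,u)=\phi(x)+Q(f(x),u+\tau(x))+O(e^{\epsilon u}).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{birk}. Write $Q(I)$ for the Newton quotient over an interval $I$. For $u<u'\le0$, let $I$ have endpoints $x$ and $x\pm e^u$, and let $J$ have endpoints $x\pm e^u$ and $x\pm e^{u'}$. Then
$$Q(x,u')-Q(x,u)=\frac{|J|}{|I|+|J|}\,(Q(J)-Q(I)).$$
Applying \eqref{birk} at the common endpoint gives $|Q(J)-Q(I)|\le C(1+|\log(|J|/|I|)|)$. Since $|J|/|I|\asymp u'-u$, the second bound follows.

For \eqref{step} we compute as in \cite[Lemma 4.1]{ls}. By \eqref{tce},
$$\alpha(f(x+h))-\alpha(f(x))=hDf(x)\big(Q_h(x)-\phi(x)\big)+O(|h|^{1+\epsilon}).$$
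As $\alpha$ is $\frac{1+\epsilon}2$-H\"older, $\alpha(f(x+h))=\alpha(f(x)+hDf(x))+O(|h|^{1+\epsilon})$. Now divide by $hDf(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{renew}]
The sum \eqref{req} is finite and telescopes. For $u\le-1-\max\tau$ both cutoffs equal $1$, so Lemma \ref{Q} gives $|G_z|\le C|z|e^{\epsilon u+C|\re z||u|}$. On the remaining bounded range of $u$, $G_z$ is bounded. The H\"older estimate follows directly from Lemma \ref{Q}.
\end{proof}

\section{Cancellation in Birkhoff sums}

For a word $a\in\{1,\dots,d\}^n$ let $I_a\subset[0,1]$ be its cylinder, the $I_1,\dots,I_d$ being ordered from left to right. Let $y\mapsto y_a$ be the inverse branch of $f^n$ from $[0,1]$ onto $I_a$, so that $y_{ba}=(y_a)_b$. The transfer operator of $\mu$ satisfies
$$\LL^ng(y)=\sum_{|a|=n}p_a(y)g(y_a),\qquad p_a(y)=\frac{\rho(y_a)}{\rho(y)Df^n(y_a)}.$$
Put $\LL_{z,\zeta}\,g=\LL(e^{z\phi+\zeta\tau}g)$. For $\xi=(t,s)\in\R^2$ put $|\xi|=|t|+|s|$, $\psi_\xi=t\phi+s\tau$ and $\LL_\xi=\LL_{it,is}$. We use these standard facts (see \cite{broise,pp}).
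\begin{itemize}
\item[(S1)] The density $\rho$ is positive and $C^1$. Uniformly in $a$, $\log p_a$ is Lipschitz and $p_a\asymp dy_a/dy\asymp|I_a|$.
\item[(S2)] For $(z,\zeta)$ near $0\in\mathbb C^2$ we have $\LL_{z,\zeta}^n=\Lambda^n\Pi_{z,\zeta}+O(e^{-cn})$ on $C^\epsilon$. Here $\Lambda(z,\zeta)=\exp P(z\phi+(\zeta-1)\tau)$ and the projection $\Pi_{z,\zeta}$ are holomorphic, $\Lambda(0,0)=1$, and $\Pi_{0,0}\,g=\int g\,d\mu$.
\item[(S3)] $\log\Lambda(it,is)=isL-\sigma^2(\psi_\xi)/2+O(|\xi|^3)$. The asymptotic variance $\sigma^2(\psi)$ of $\psi-\int\psi\,d\mu$ vanishes if and only if $\psi$ is cohomologous to a constant.
\item[(S4)] $[\LL_\xi^ng]_\epsilon\le\lambda^{-n\epsilon}[g]_\epsilon+C(1+|\xi|)\|g\|_\infty$.
\end{itemize}
A closed set $\mathcal C\subset\R^2$ invariant under real scalars is an \emph{admissible cone} if $\sigma(\psi_\xi)\ne0$ for all $\xi\in\mathcal C\setminus\{0\}$. Let $\gamma(0)=0$ and
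$$\gamma(\xi)=\min\Big\{|\xi|^2,\ \frac{|t|+|s|}{|t|^{1/\epsilon}+|s|}\Big\}.$$
Our goal in this section is the following estimate.

\begin{proposition}\label{cancel}
Fix an admissible cone $\mathcal C$ and $M\ge1$. For every large $T$ there is a continuous even function $W\colon\R^2\to[0,\infty)$, with $W(0)=0$, such that
\begin{itemize}
\item[(i)] $\sqrt W$ is subadditive;
\item[(ii)] $W(\xi)\ge c\min\{1/\log T,\gamma(\xi)\}$ for $\xi\in\mathcal C$;
\item[(iii)] $\|\LL^n_\xi g\|_\infty\le Ce^{-nW(\xi)}\big(\|g\|_\infty+T^{-M}[g]_\epsilon\big)$ for $|\xi|\le T^M$ and $n\le T^2$.
\end{itemize}
\end{proposition}

Fix a large integer $k$. For $k\le j\le2k$ let $\mathcal G_j$ be the $\sigma$-algebra generated by $f^j$ and the cylinders of length $k$. These decrease with $j$, and $\mathcal G_k$ is the full $\sigma$-algebra modulo null sets. Set
$$Z=e^{iS_{2k}\psi_\xi},\qquad Z_j=\mathbb E_\mu(Z\mid\mathcal G_j),\qquad V_k(\xi)=\|Z-Z_{2k}\|_2^2=1-\|Z_{2k}\|_2^2.$$
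This quantity plays the role of the structure constants of Dolgopyat and Sarig \cite{ds}. If $x,x'$ have law $\mu$ and are conditionally independent copies given $\mathcal G_{2k}$, then
$$2V_k(\xi)=\mathbb E\,\big|e^{i(S_{2k}\psi_\xi(x)-S_{2k}\psi_\xi(x'))}-1\big|^2.$$
Thus $V_k$ is continuous and even, and $\sqrt{V_k}$ is subadditive by Minkowski's inequality. To bound $V_k$ from below we compare inverse branches, following Dolgopyat \cite{dolg}.

\begin{lemma}\label{oscl}
There are $K$ and $c_1>0$ such that for each $\xi\in\mathcal C$ there are words $a,a'$ of length $K$ with the following property. For every word $b$, the function
$$\Delta_b(y)=S_{|b|+K}\psi_\xi(y_{ba})-S_{|b|+K}\psi_\xi(y_{ba'})$$
has oscillation at least $c_1|\xi|$ on $[0,1]$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\xi$. For a left-infinite word $\omega=\cdots\omega_2\omega_1$ let
$$\Psi_\omega(y)=\sum_{n\ge1}\big(\psi(y_{\omega_n\cdots\omega_1})-\psi(0_{\omega_n\cdots\omega_1})\big).$$
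Suppose that all the $\Psi_\omega$ equal one function $\Psi$. Then for each letter $i$ the expression $\psi(y_i)+\Psi(y_i)-\Psi(y)$ is a constant $e_i$. Since $1_i=0_{i+1}$, we have $e_{i+1}-e_i=\Psi(1)-\Psi(0)$. Since $0_1=0$ and $1_d=1$, we have $e_1=\psi(0)=\psi(1)=e_d$. Hence $\Psi(0)=\Psi(1)$, all the $e_i$ agree, and $\psi$ is cohomologous to a constant.

It follows that the seminorm $\xi\mapsto\max_{\omega,\omega'}\osc(\Psi_\omega-\Psi_{\omega'})$ is positive on $\mathcal C\setminus\{0\}$. By compactness it is at least $2c_1|\xi|$ on $\mathcal C$. Let $a,a'$ be the last $K$ letters of a maximizing pair. Then $\Delta_b-(\Psi_\omega-\Psi_{\omega'})$ has oscillation at most $C|\xi|\lambda^{-K\epsilon}$, and it suffices to take $K$ large.
\end{proof}

\begin{lemma}\label{key}
For all large $k$ and all $\xi\in\mathcal C$, $V_k(\xi)\ge c\min\{1,k\gamma(\xi)\}$.
\end{lemma}

\begin{proof}
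Steps 1--3 treat $|\xi|\ge K_0$, where $K_0$ is a large constant.

\emph{Step 1: sets where two branches are out of phase.} There is $C_1\ge1$ such that every $\Delta_b$ has modulus of continuity $r\mapsto C_1(|t|r^\epsilon+|s|r)$. Define $\delta\in(0,1)$ by $C_1(|t|\delta^\epsilon+|s|\delta)=1$, and let $\gamma_1=|\xi|\delta$. Then $\delta\asymp(|t|^{1/\epsilon}+|s|)^{-1}$, so $\gamma_1\ge c\gamma(\xi)$.

By Lemma \ref{oscl} the range of $\Delta_b$ contains $\asymp|\xi|$ odd multiples of $\pi$. For each of them choose one point where it is attained, and an interval of length $\delta$ in $[0,1]$ containing that point. On this interval $\Delta_b$ stays within $1$ of the chosen value. So the intervals are disjoint, and their union $H_b$ satisfies
\begin{equation}\label{H}
|H_b|\asymp\gamma_1,\qquad |e^{i\Delta_b}-1|\ge1\ \text{ on }H_b.
\end{equation}
Distinct intervals correspond to distinct multiples of $\pi$. Therefore, for every interval $U\subset[0,1]$,
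\begin{equation}\label{frost}
|H_b\cap U|\le C\delta\,(1+|t||U|^\epsilon+|s||U|).
\end{equation}
For $k+K\le j\le2k$ define
$$Y_j=\bigcup_{|b|=j-K}(I_{ba}\cup I_{ba'})\cap f^{-j}H_b,\qquad X_j=Y_j\cap\{|Z-Z_j|\ge1/2\}.$$
The points $y_{ba}$ and $y_{ba'}$ lie in the same atom of $\mathcal G_j$, so $Z_j$ takes the same value at both. On the other hand, $Z(y_{ba})/Z(y_{ba'})=e^{i\Delta_b(y)}$. By \eqref{H}, for almost every $y\in H_b$ one of the two points is in $X_j$. With (S1) this gives
\begin{equation}\label{first}
c\gamma_1\le\mu(X_j)\le\mu(Y_j)\le C\gamma_1.
\end{equation}

\emph{Step 2: the sets $Y_j$ overlap little.} We claim that for $i<j$
\begin{equation}\label{second}
\mu(Y_i\cap Y_j)\le C\gamma_1\big(\lambda^{-(j-i)(1-\epsilon)}+\gamma_1\big).
\end{equation}
The set $Y_i$ is a union of non-overlapping intervals $J$, each contained in a cylinder $I_e$ of length $i$ and satisfying $|J|\asymp\delta|I_e|$. Fix such a $J$. By \eqref{H}, the cylinders of length $j$ contained in $J$ contribute at most $C\gamma_1|J|$ to $|J\cap Y_j|$.

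At most two other cylinders $I\subset I_e$ of length $j$ overlap $J$. For such an $I$, let $r$ be the length of the interval $f^j(I\cap J)\subset[0,1]$. Then
$$|I|r\le C|J|,\qquad |I|\delta\le C\lambda^{-(j-i)}|J|.$$
Using \eqref{frost}, $|t|\delta^\epsilon\le1$ and $|s|\delta\le\gamma_1$, we obtain
\begin{align*}
|I\cap J\cap Y_j|&\le C\big(|I|\delta+(|I|\delta)^{1-\epsilon}(|I|r)^\epsilon+\gamma_1|I|r\big)\\
&\le C|J|\big(\lambda^{-(j-i)(1-\epsilon)}+\gamma_1\big).
\end{align*}
Summing over $J$ proves \eqref{second}.

\emph{Step 3: the maximal inequality.} By Cauchy--Schwarz, \eqref{first} and \eqref{second},
$$\mu\Big(\bigcup_jX_j\Big)\ge\frac{(\sum_j\mu(X_j))^2}{\sum_{i,j}\mu(Y_i\cap Y_j)}\ge\frac{c(k\gamma_1)^2}{k\gamma_1+(k\gamma_1)^2}\ge c\min\{1,k\gamma_1\}.$$
Since $Z=Z_k$, on this union we have $\max_j|Z_j-Z_{2k}|\ge1/4$. Doob's inequality for the reversed martingale $(Z_j-Z_{2k})_j$ bounds the measure of that event by $16V_k(\xi)$. This settles $|\xi|\ge K_0$.

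\emph{Step 4: bounded frequencies.} By (S2) and (S3) there is $\delta_1>0$ such that $\|\LL_\xi^k\|_\epsilon\le Ce^{-ck|\xi|^2}$ for $\xi\in\mathcal C$ with $|\xi|\le\delta_1$. If $|b|=k$, $x\in I_b$ and $y=f^{2k}(x)$, then
$$Z_{2k}(x)=\frac{\LL_\xi^kg_b(y)}{\LL^kp_b(y)},\qquad\text{where } g_b(y')=p_b(y')e^{iS_k\psi_\xi(y'_b)}.$$
Here $\|g_b\|_\epsilon\le C|I_b|$ and the denominator is at least $c|I_b|$. Hence $V_k(\xi)\ge1/2$ for $C_2/\sqrt k\le|\xi|\le\delta_1$, with a suitable $C_2$.

In the two remaining ranges we use $V_k(\xi)\ge V_k(m\xi)/m^2$, $m\in\mathbb N$. If $0<|\xi|<C_2/\sqrt k$, choose $m$ with $C_2\le m|\xi|\sqrt k\le2C_2$; this gives $V_k(\xi)\ge ck|\xi|^2$. If $\delta_1\le|\xi|\le K_0$, choose $m$ with $K_0\le m|\xi|\le2K_0$; this gives $V_k(\xi)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}]
Take $k=\lceil M'\log T\rceil$ with $M'$ large in terms of $M$, and let $W=V_k/(6k)$. Only (iii) remains to be proved. Let $B=T^{M+1}$ and $\|g\|_*=\max\{\|g\|_\infty,[g]_\epsilon/B\}$, and suppose $\|g\|_*\le1$. By (S4), $[\LL_\xi^ng]_\epsilon\le B/2$ for $n\ge k$. On each cylinder of length $k$, $g$ is constant up to $B\lambda^{-k\epsilon}$. Therefore $g_1=\LL_\xi^{2k}g$ satisfies
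$$\int|g_1|\,d\mu\le\int|\mathbb E_\mu(Zg\mid\mathcal G_{2k})|\,d\mu\le\|Z_{2k}\|_2+B\lambda^{-k\epsilon}\le1-\frac{V_k}2+B\lambda^{-k\epsilon}.$$
By (S2),
$$\|\LL_\xi^{3k}g\|_\infty\le\big\|\LL^k|g_1|\big\|_\infty\le1-V_k/2+CBe^{-ck}.$$
As $V_k\le1$, we get $\|\LL_\xi^{3k}\|_*\le1-V_k/2+T^{-2}$. Iterate this $\lfloor n/3k\rfloor$ times, and use $\|\LL_\xi g\|_\infty\le\|g\|_\infty$ for the remaining steps.
\end{proof}

\section{The characteristic function at low frequencies}

Here we sum the renewal equation for small $t$. The method is the analytic renewal theory of Lalley \cite{lalley}, with Proposition \ref{cancel} supplying the error term.

\begin{proposition}\label{low}
There are $\delta_0>0$ and a bounded function $A(z,T)$, holomorphic in $|z|<2\delta_0$ and continuous and periodic in $T$, such that for every $M$
\begin{equation}\label{loweq}
\chi_T(t)=e^{T\beta(it)}A(it,T)+O(T^{-M})\qquad(|t|\le\delta_0).
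\end{equation}
The function $A$ is real for real $z$, and is independent of $T$ for types I and III. Moreover $A(0,T)=1$ and $\partial_zA(0,T)=-\int\alpha\,D\rho\,dx$.
\end{proposition}

Fix a smooth $\varpi\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a function $G(y,u)$ write $\hat G(y,\zeta)=\int G(y,u)e^{-\zeta u}du$. Suppose that $G$ is bounded, uniformly integrable in $u$, and $\epsilon$-H\"older in $u$ with constant $H$. Convolving in $u$ with the kernel whose Fourier transform is $\varpi(s/B)$ gives
\begin{multline}\label{smooth}
\int g\,e^{itS_n\phi}\,G(f^n,S_n\tau-T)\,d\mu\\
=\frac1{2\pi}\int\varpi(s/B)\,e^{-isT}\int\LL^n_{(t,s)}g\cdot\hat G(\cdot,is)\,d\mu\,ds+O(HB^{-\epsilon}\|g\|_\infty).
\end{multline}
For $G$ vanishing on $\{u\ge0\}$, put $\|G\|=\sup|G|e^{-\epsilon u/2}+\sup_y[G(y,\cdot)]_\epsilon$ and
\begin{align*}
\mathcal R_T(t,\vartheta)&=\sum_{n\ge0}e^{in\vartheta}\int g\,e^{itS_n\phi}\,G(f^n,S_n\tau-T)\,d\mu,\\
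\mathcal A_z(g,G)&=\frac1{\partial_\zeta\Lambda(z,-\beta(z))}\int\Pi_{z,-\beta(z)}g\cdot\hat G(\cdot,-\beta(z))\,d\mu .
\end{align*}

\begin{lemma}\label{ren}
Suppose $\sigma(\tau)\ne0$. There is $\delta_0>0$ such that the following hold for all $M,\delta>0$, with errors $O(T^{-M}\|g\|_\epsilon\|G\|)$.
\begin{itemize}
\item[(a)] If $|t|\le\delta_0$, then $\mathcal R_T(t,0)$ equals $e^{T\beta(it)}\mathcal A_{it}(g,G)$.
\item[(b)] If $\operatorname{dist}(\vartheta,2\pi\Z)\ge\delta$, then $\mathcal R_T(0,\vartheta)$ equals $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\|g\|_\epsilon=\|G\|=1$, and put
$$n_0=\lfloor T/(2\max\tau)\rfloor,\qquad n_1=\lceil2T/\min\tau\rceil.$$
The terms with $n<n_0$ are $O(e^{-\epsilon T/4})$, and those with $n\ge n_1$ vanish. To the others we apply \eqref{smooth} with $B=T^{(M+1)/\epsilon}$.

Recall that $\partial_\zeta\Lambda(0,0)=L\neq0$. Choose $s_0$ so small that, for small $z$, (S2) holds and $\Lambda(z,\cdot)$ is injective on $|\zeta|\le2s_0$, and that $|\Lambda(0,\pm is_0)|<1$. The last requirement can be met by (S3). The cone $\{|t|\le c_0|s|\}$ is admissible for small $c_0$, and we take $\delta_0\le c_0s_0$. For $|t|\le\delta_0$ and $s_0\le|s|\le2B$ we have $\gamma(t,s)\ge c$. By Proposition \ref{cancel} these $s$ contribute $O(TBe^{-cT/\log T})$.

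For $|s|\le s_0$ we use (S2). Up to an exponentially small error, what remains is
$$\frac1{2\pi i}\int_{-is_0}^{is_0}e^{-\zeta T}\,\frac{\Lambda^{n_0}-\Lambda^{n_1}}{1-\Lambda}\,\Big(\int\Pi_{it,\zeta}\,g\cdot\hat G(\cdot,\zeta)\,d\mu\Big)\,d\zeta,\qquad\Lambda=\Lambda(it,\zeta).$$
The inner integral is bounded and holomorphic near $0$. Consider the rectangle $|\re\zeta|\le a_0$, $|\operatorname{Im}\zeta|\le s_0$. Choose $a_0$, and then $\delta_0$, so small that $|\Lambda|^{n_0}\le e^{-2a_0T}$ on its horizontal sides and $|\beta(it)|\le a_0/2<s_0/2$. The only zero of $1-\Lambda$ in the rectangle is then $\zeta=-\beta(it)$, and it is simple.

Move the contour to the left half of the boundary. On the left side $|\Lambda|\le e^{-a_0\min\tau}$, so the term with $\Lambda^{n_1}$ is $O(e^{-a_0T})$ on the whole new contour. Move the term with $\Lambda^{n_0}$ to the right half of the boundary. On the right side $|\Lambda|\le e^{a_0\max\tau}$, so this term becomes $O(e^{-a_0T/2})$. Crossing the pole produces $e^{T\beta(it)}\mathcal A_{it}(g,G)$.

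(b) Repeat the argument with $t=0$ and with $e^{i\vartheta}\Lambda$ in place of $\Lambda$. If $s_0$ is small in terms of $\delta$, there is no pole.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
For types I and III we have $\sigma(\tau)\ne0$. Proposition \ref{renew} and Lemma \ref{ren}(a) give \eqref{loweq} with $A(z)=\mathcal A_z(1,G_z)$.

For type II, $S_n\tau=nL+w\circ f^n-w$, where $w$ is Lipschitz by Liv\v sic's theorem, and $\Lambda(z,0)=e^{L\beta(z)}$. Put $G_z^{y,u}(x)=G_z(y,u+w(y)-w(x))$. This vanishes for $u>2\|w\|_\infty$. Interpolate between the two bounds of Proposition \ref{renew}, with some $\epsilon'>\epsilon$. For small $z$ this shows that $\|G_z^{y,u}\|_\epsilon\le Ce^{cu}$, and that $G_z^{y,u}\in C^\epsilon$ is continuous in $u$ and holomorphic in $z$. By \eqref{req},
$$\chi_T(t)=\sum_{n\ge0}\int\big(\LL^n_{it,0}\,G_{it}^{y,nL-T}\big)(y)\,d\mu(y).$$
Now (S2) gives \eqref{loweq}, with an exponentially small error, for
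$$A(z,T)=\sum_{n\in\Z}e^{(nL-T)\beta(z)}\int\big(\Pi_{z,0}\,G_z^{y,nL-T}\big)(y)\,d\mu(y).$$
This series converges uniformly for small $z$ and has period $L$ in $T$.

In all cases, \eqref{loweq} at $t=0$ and periodicity give $A(0,T)=1$. Expand both sides of \eqref{loweq} at $t=T^{-3}$, with $M=4$, using $|Q_h|\le CT$. We get $\partial_zA(0,T)=\int Q_h\,d\mu+O(1/T)$. Finally,
$$\int Q_h\,d\mu=\int\alpha(x)\frac{\rho(x-h)-\rho(x)}h\,dx\longrightarrow-\int\alpha\,D\rho\,dx,$$
and periodicity again gives the exact value.
\end{proof}

\section{The characteristic function at high frequencies}

For $|t|$ of order $T^\nu$, $\chi_T(t)$ need not be small. We show that the set of such $t$ is small, using the subadditivity in Proposition \ref{cancel}. Arguments of this kind for independent variables go back to Esseen \cite{esseen}.

\begin{proposition}\label{high}
For types I and II and every $\delta_0>0$,
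$$\int_{\delta_0\le|t|\le T^\nu}\frac{|\chi_T(t)|}{|t|}\,dt\le CT^{-\frac12-\nu}.$$
\end{proposition}

\begin{proof}
Let $\mathcal C=\R^2$ for type I and $\mathcal C=\R\times\{0\}$ for type II. In both cases $\mathcal C$ is an admissible cone and a linear subspace. Let $B=T^{(2+2\nu)/\epsilon}$, and take $W$ from Proposition \ref{cancel} with $T^M\ge4B$. Put $n=\lfloor T/(2\max\tau)\rfloor$ and $r_*=\lceil\log^2T\rceil$. For integers $1\le r<r_*$ let
$$\Omega_r=\{\xi\in\mathcal C:\ |t|\le T^\nu,\ |s|\le2B,\ nW(\xi)\le r\}.$$

\emph{Step 1: the sets $\Omega_r$ are sparse.} If $\xi,\xi'\in\Omega_r$, then $nW(\xi-\xi')\le4r$ by (i). So $\gamma(\xi-\xi')\le Cr/T$ by (ii). By the definition of $\gamma$, and since $1/\epsilon-1=1/\nu$, this means that
\begin{equation}\label{dich}
|\xi-\xi'|\le C\sqrt{r/T}\qquad\text{or}\qquad|t-t'|\ge c(T/r)^\nu.
\end{equation}
Hence each vertical section of $\Omega_r$ has length at most $C\sqrt{r/T}$. Also, the projection $\Omega_r'$ of $\Omega_r$ to the $t$-axis is covered by $Cr^\nu$ intervals of length $C\sqrt{r/T}$. Taking $\xi'=0$ in \eqref{dich} shows that the points of $\Omega_r'$ with $|t|\ge\delta_0$ satisfy $|t|\ge c(T/r)^\nu$. Therefore
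\begin{equation}\label{sparse}
\int_{\Omega_r'\cap\{|t|\ge\delta_0\}}\frac{dt}{|t|}\le Cr^{2\nu+\frac12}\,T^{-\frac12-\nu}.
\end{equation}

\emph{Step 2: a pointwise bound.} Let $r(t)$ be the least $r$ with $t\in\Omega_r'$, or $r_*$ if there is none. We claim that for $\delta_0\le|t|\le T^\nu$
\begin{equation}\label{point}
|\chi_T(t)|\le Ce^{-2r(t)/5}+CT^{-2-\nu}.
\end{equation}
Iterating \eqref{step} gives
$$Q(x,-T)=S_n\phi(x)+Q\big(f^n(x),S_n\tau(x)-T\big)+O(e^{-\epsilon T/2}).$$

For type II it follows that, up to an exponentially small error,
$$\chi_T(t)=\int(\LL^n_{(t,0)}g_y)(y)\,d\mu(y),\qquad g_y(x)=e^{itQ(y,\,nL-T+w(y)-w(x))}.$$
Here $[g_y]_\epsilon\le C|t|$ by Lemma \ref{Q}, so (iii) gives \eqref{point}.

For type I take $R\ge1$ and $G(y,u)=e^{itQ(y,u)}\varpi((u+T-nL)/R)$. By Chebyshev's inequality for $S_n\tau$, inserting this cutoff costs $O(n/R^2)$. The H\"older constant of $G$ in $u$ is $O(T^\nu)$, and $\int|\hat G(y,is)|^2ds\le CR$ by Plancherel's theorem. So \eqref{smooth}, (iii) and Cauchy--Schwarz give
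$$|\chi_T(t)|\le C\Big(R\int_{|s|\le2B}e^{-2nW(t,s)}ds\Big)^{1/2}+\frac{Cn}{R^2}+CT^{-2-\nu}.$$
By the bound on the vertical sections,
$$\sqrt n\int_{|s|\le2B}e^{-2nW(t,s)}ds\le C\sum_{r(t)\le r<r_*}\sqrt r\,e^{-2r}+C\sqrt n\,Be^{-2r_*}\le Ce^{-r(t)}.$$
The choice $R=\sqrt n\,e^{r(t)/5}$ proves \eqref{point}.

The proposition follows by integrating \eqref{point} and using \eqref{sparse}. Indeed $\sum_r r^{2\nu+1/2}e^{-2r/5}<\infty$, and $e^{-2r_*/5}$ is smaller than any power of $1/T$.
\end{proof}

\section{The resonant case}

In this section $(f,v)$ has type III. Put $s_m=2\pi m/L$ and $t_m=\kappa s_m$. As for a lattice distribution, $\chi_T$ may have a peak at each $t_m$. We identify these peaks and show that their heights decay on average.

\begin{proposition}\label{peaks}
After decreasing $\delta_0$, there are holomorphic functions $A_m$, $m\in\Z$, on $|z|<2\delta_0$, with $A_0=A$ and $A_{-m}(\bar z)=\overline{A_m(z)}$, that satisfy the following. For some $c_2\in(0,1)$ and all $N\ge1$,
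\begin{equation}\label{decay}
\sum_{N\le|m|\le2N}\|A_m\|_\infty\le CN^{1-c_2}.
\end{equation}
For every $M$, uniformly in $|m|\le T^M$,
$$\chi_T(t_m+t)=\begin{cases}e^{is_mT}e^{T\beta(it)}A_m(it)+O(T^{-M}),&|t|\le\delta_0,\\ O(T^{-M}),&\delta_0\le|t|\le|t_1|/2.\end{cases}$$
\end{proposition}

The decay \eqref{decay} comes from the roughness of $\alpha$.

\begin{lemma}\label{anti}
There is $c_3>0$ such that, for every $y$, every interval $U\subset(-\infty,0]$ of length one, every $q\in\R$ and every $\delta\in(0,1)$,
$$\big|\{u\in U:|\kappa Q(y,u)+u-q|\le\delta\}\big|\le C\delta^{c_3}.$$
\end{lemma}

\begin{proof}
We first find $c_4>0$ with the following property. Every interval $I$ with $|I|<1$ contains intervals $J_1,J_2$, of length at least $c_4|I|$, such that
\begin{equation}\label{rough}
|Q(J_1')-Q(J_2')|>13/|\kappa|\quad\text{whenever } J_i'\subset J_i\text{ and } |J_i'|\ge|J_i|/3.
\end{equation}
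Modulo $1$, $I$ contains a cylinder $I_a$ with $|I_a|\ge c|I|$. Since $\sigma\ne0$, the oscillation of $S_n\phi$ is unbounded in $n$. Fix $n$, and words $b_1,b_2$ of length $n$ on whose cylinders $S_n\phi$ differs by a large constant. Take $J_i=I_{ab_i}$. By \eqref{birk} and bounded distortion, $Q(J_i')=S_{|a|+n}\phi+O(1)$ on $J_i$, and $S_{|a|}\phi$ has bounded oscillation on $I_a$. These bounds do not depend on $n$, so \eqref{rough} follows.

Now let $I_0$ and $E$ be the images under $u\mapsto y\pm e^u$ of $U$ and of the set in the statement. Let $r_0=e^{\max U}$. Define $\Psi$ on $I_0$ by
$$\Psi(y\pm r)=\alpha(y)\pm r(q-\log r)/\kappa.$$
Then $|\alpha-\Psi|\le\delta r_0/|\kappa|$ on $E$, and $\osc D\Psi=1/|\kappa|$. Take $I\subset I_0$ with $c_4|I|\ge\delta r_0$, and suppose that $E$ meets the first and last thirds of both $J_1$ and $J_2$. Choosing $J_i'$ with endpoints in $E$ gives $|Q(J_1')-Q(J_2')|\le(1+6+6)/|\kappa|$, which contradicts \eqref{rough}.

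So every such $I$ contains an interval of length $c_4|I|/3$ disjoint from $E$. If we cut $I$ into $D=\lceil6/c_4\rceil$ equal parts, one of them misses $E$. Iterating from $I_0$ down to the scale $\delta r_0/c_4$ gives $|E|\le Cr_0\delta^{c_3}$, where $D^{-c_3}=1-1/D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peaks}]
By Liv\v sic's theorem, $w\in C^\epsilon$. With $y=f^n(x)$ and $u=S_n\tau(x)-T$, equation \eqref{res} gives
\begin{equation}\label{conj}
e^{i\kappa sS_n\phi(x)}=e^{isT}e^{-insL}\,e^{isw(x)}\,e^{is(u-w(y))}.
\end{equation}
For $|t|\le\delta_0$, insert \eqref{conj} with $s=s_m$ into \eqref{req} and apply Lemma \ref{ren}(a). This gives the first asymptotic formula, with
$$A_m(z)=\mathcal A_z\big(e^{is_mw},\ e^{is_m(u-w(y))}G_{z+it_m}(y,u)\big).$$
The norms of the two arguments are $O(1+|m|)$ for $z=it$, which is harmless because $M$ is arbitrary in Lemma \ref{ren}. For $\delta_0\le|t|\le|t_1|/2$, insert \eqref{conj} with $s=s_m+t/\kappa$ and apply Lemma \ref{ren}(b) with $\vartheta=-sL$.

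To prove \eqref{decay}, let $N\ge2$, let $N\le|m|\le2N$, and fix a small $z$. Since $\Lambda(z,-\beta(z))=1$, (S2) gives for every $n$
$$\|\Pi_{z,-\beta(z)}e^{is_mw}\|_\infty\le e^{C|z|n}+CNe^{-cn}.$$
Taking $n\asymp\log N$ bounds this by $CN^{C|z|}$. Therefore
$$|A_m(z)|\le CN^{C|z|}\int|J_m(y)|\,d\mu(y),\qquad J_m(y)=\int G_{z+it_m}(y,u)\,e^{(is_m+\beta(z))u}\,du.$$
By Proposition \ref{renew}, the range $u\le-C\log N$ contributes $O(1/N)$ to $J_m(y)$ if $C$ is large. By the definition of $G_z$, the rest is a sum of $O(\log N)$ integrals of the form
$$\int_U\mathsf a(u)e^{is_m\Theta(u)}du,\qquad\Theta(u)=\kappa Q(y',u)+u+\text{const}.$$
Here $y'\in\{y,f(y)\}$, and we have translated $u$ by $\tau(y)$ in the second case. The set $U\subset(-\infty,0]$ is a unit interval, $\mathsf a$ and $\Theta$ do not depend on $m$, and $|\mathsf a|\le CN^{C|z|}$.

The set $\Theta(U)$ has bounded diameter by Lemma \ref{Q}. So by Lemma \ref{anti} the image of $|\mathsf a|\,du$ under $\Theta$ modulo $L$ gives mass at most $C\|\mathsf a\|_\infty N^{-c_3}$ to each arc of length $1/N$. The Fej\'er kernel of order $4N$ is at most $C\min\{N,1/(N\theta^2)\}$ at distance $\theta$ from the origin. Expanding the square with Fej\'er weights therefore gives
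$$\sum_{|m|\le2N}\Big|\int_U\mathsf a\,e^{is_m\Theta}du\Big|^2\le CN^{1-c_3}\|\mathsf a\|_\infty^2 .$$
By Cauchy--Schwarz,
$$\sum_{N\le|m|\le2N}|A_m(z)|\le CN^{1-c_3/2+C|z|}\log N.$$
This is $O(N^{1-c_3/4})$ on a small closed disc. Cauchy's formula then gives \eqref{decay} on a smaller disc.
\end{proof}

\section{Proof of the Edgeworth expansion for the modulus of continuity of $\alpha$}

We need two classical tools; see \cite[Chapter XVI]{feller}. The first is Esseen's inequality. Let $F$ be a distribution function. Let $E$ be a real function with $E(-\infty)=0$, $E(\infty)=1$ and with bounded integrable derivative. If $\hat F,\hat E$ are their Fourier--Stieltjes transforms, then for every $t_*>0$
\begin{equation}\label{ess}
\sup|F-E|\le\frac1\pi\int_{-t_*}^{t_*}\frac{|\hat F(t)-\hat E(t)|}{|t|}\,dt+\frac{24\sup|E'|}{\pi t_*}.
\end{equation}
We apply it to $F(q)=\mu\{Q_h\le q\}$, for which $\hat F=\chi_T$, and we write $y=q/(\varsigma\sqrt T)$.

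The second tool is the usual Taylor expansion.

\begin{lemma}\label{taylor}
Let $\delta_0$ be small and let $\Xi$ be bounded and holomorphic on $|z|<2\delta_0$. There are polynomials $p_j$ of degree at most $3j$, with coefficients $O(\|\Xi\|_\infty)$ that are linear in the Taylor coefficients of $\Xi$, such that for every $r$, for $|t|\le\delta_0$ and $\omega=\varsigma\sqrt T\,t$,
$$e^{T\beta(it)}\Xi(it)=e^{-\omega^2/2}\sum_{j=0}^rT^{-j/2}p_j(i\omega)+O\big(\|\Xi\|_\infty T^{-\frac{r+1}2}|\omega|e^{-\omega^2/8}\big).$$
Moreover $p_0=\Xi(0)$, $p_j(0)=0$ for $j\ge1$, and
$$p_1(z)=\frac{\Xi'(0)}{\varsigma}z+\frac{\Xi(0)\beta'''(0)}{6\varsigma^3}z^3.$$
\end{lemma}

\begin{proof}
Apply Taylor's formula at $x=0$ to
$$x\mapsto\exp\big(x^{-2}\beta(i\omega x/\varsigma)+\omega^2/2\big)\,\Xi(i\omega x/\varsigma)$$
on $[0,T^{-1/2}]$. There the exponent is at most $C|\omega|^3x\le\omega^2/4$ in modulus, and each differentiation costs a factor $O(|\omega|+|\omega|^3)$.
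\end{proof}

We denote the main term in Lemma \ref{taylor} by $\mathcal E_r[\Xi](t)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_0$ be the function with $E_0(-\infty)=0$ and $\hat E_0=\mathcal E_r[A(\cdot,T)]$. Since $A(0,T)=1$,
$$E_0(q)=\Phi(y)+\Phi'(y)\sum_{j=1}^rT^{-j/2}P_{j,0}(y,T).$$
The polynomial $P_{j,0}$ is obtained from $p_j$ by replacing $z^l$ with $-\mathrm{He}_{l-1}(y)$, where $\mathrm{He}$ denotes the monic Hermite polynomials. Its coefficients are real, continuous and periodic in $T$, and constant for types I and III. By Proposition \ref{low}, $P_{1,0}$ is given by \eqref{P1}.

We have $\sup|E_0'|\le CT^{-1/2}$, and $\int_{|t|\ge\delta_0}|\hat E_0(t)/t|\,dt$ is exponentially small. For $|t|\le T^{-r-2}$ use the trivial bound $|\chi_T(t)-\hat E_0(t)|\le CT|t|$. For the other $|t|\le\delta_0$ use Proposition \ref{low} and Lemma \ref{taylor}. Together these give
\begin{equation}\label{centre}
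\int_{|t|\le\delta_0}\frac{|\chi_T(t)-\hat E_0(t)|}{|t|}\,dt\le CT^{-\frac{r+1}2}.
\end{equation}

\emph{Types I and II.} Let $r$ be the largest integer less than $1+2\nu$. Apply \eqref{ess} with $E=E_0$ and $t_*=T^\nu$. By \eqref{centre} and Proposition \ref{high}, $\sup|F-E_0|\le CT^{-1/2-\nu}$. This is the theorem, with $P_j=P_{j,0}$.

\emph{Type III.} Let $r$ be arbitrary, and assume $4\delta_0<|t_1|$. For $m\ne0$ put $\Xi_m(z)=A_m(z)/(z+it_m)$. By \eqref{decay},
\begin{equation}\label{sums}
\sum_{|m|>N}\|\Xi_m\|_\infty\le CN^{-c_2},\qquad\sum_{0<|m|\le N}|m|\,\|\Xi_m\|_\infty\le CN^{1-c_2}.
\end{equation}
Define
\begin{align*}
E_m(q)&=-\frac{e^{is_m(T-\kappa q)}}{2\pi}\int e^{-itq}\,\mathcal E_r[\Xi_m](t)\,dt\\
&=e^{is_m(T-\kappa q)}\,\Phi'(y)\sum_{j=1}^{r+1}T^{-j/2}P_{j,m}(y).
\end{align*}
The polynomials $P_{j,m}$ do not depend on $r$ or $T$, and their coefficients are $O(\|\Xi_m\|_\infty)$. Also $E_{-m}=\overline{E_m}$, $|E_m'|\le C|m|\|\Xi_m\|_\infty$, and
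$$\hat E_m(t)=it\,e^{is_mT}\,\mathcal E_r[\Xi_m](t-t_m).$$
Take $N=\lceil T^{(r+1)/c_2}\rceil$, $E=\sum_{|m|\le N}E_m$ and $t_*=|t_N|$. By \eqref{sums}, the last term of \eqref{ess} is $O(N^{-c_2})=O(T^{-r-1})$.

To bound the integral in \eqref{ess}, take $M$ large in Proposition \ref{peaks}. By Lemma \ref{taylor}, for $0<|m|\le N$,
$$\int_{|t-t_m|\le\delta_0}\frac{|\chi_T(t)-\hat E_m(t)|}{|t|}\,dt\le C\|\Xi_m\|_\infty T^{-\frac{r+2}2}+\frac{CT^{-M}}{|m|}.$$
Outside this window, $|\hat E_m(t)/t|$ has integral $O(\|\Xi_m\|_\infty e^{-cT})$. Between the windows, $\chi_T=O(T^{-M})$. Summing over $m$ and adding \eqref{centre}, we obtain $\sup|F-E|\le CT^{-(r+1)/2}$.

By \eqref{sums} we may restore the terms with $|m|>N$ and drop those with $j=r+1$, within the same error. This proves the expansion to order $r$, with
$$P_j(y,\theta)=P_{j,0}(y)+\sum_{m\ne0}e^{is_m\theta}P_{j,m}(y).$$
The coefficients of $P_j$ are absolutely convergent Fourier series in $\theta$.
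\end{proof}

\begin{proof}[Proof of Theorem \ref{BE} and Corollary \ref{llt}]
The functions $\Phi'P_j$ are bounded, which gives Theorem \ref{BE}. For types I and II we have $\kappa=0$, so the correction terms are Lipschitz in $q$ with constant $O(1/T)$. Taking the difference of the expansion at $q+\delta$ and at $q$ gives the corollary.
\end{proof}

\section{Optimality of the remainder}

We use a Cantor function, as Dolgopyat and Hafouta \cite{dh} do for independent variables. The additional point is to find scales at which the Newton quotient does not smooth out the atoms of the Birkhoff sum.

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\mathsf c\colon[0,1]\to[0,1]$ be the Cantor function of the symmetric Cantor set with two pieces of ratio $r=2^{-1/\epsilon}$. It is $\epsilon$-H\"older and has mean $1/2$. Let $\phi$ be the $1$-periodic function equal to $\mathsf c(2|x|)-1/2$ on $[-1/2,1/2]$. It is locally constant outside a compact set $\mathcal K\subset\mathbb S^1$ whose $\delta$-neighbourhood has measure at most $C_0\delta^{1-\epsilon}$. For $m\ge1$, $\phi(x)\in2^{-m}\Z$ whenever $\operatorname{dist}(x,\mathcal K)>r^m$.

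Choose an integer $d\ge2$ with $C_0\sum_{i\ge1}d^{-i(1-\epsilon)}\le1/4$. Let $f(x)=dx$, and let $v$ be a primitive of $-d\phi$; it is periodic because $\phi$ has mean zero. Then {\bf(A)} holds, $\mu$ is Lebesgue measure, and $\phi$ is the observable associated with $(f,v)$. Since $\phi(0)\ne0$ at the fixed point $0$, we have $\sigma\ne0$.

Here $\alpha(x)=-\sum_{j\ge0}d^{-j-1}v(d^jx)$. For $h=d^{-n}$ the terms with $j\ge n$ cancel in $Q_h$, so
$$Q_h(x)=\sum_{j=0}^{n-1}d^{\,n-j}\int_{d^jx}^{d^jx+d^{j-n}}\phi .$$
Let $m\ge1$ be the least integer with $C_0nr^{m(1-\epsilon)}\le1/4$. Since $r^{1-\epsilon}=2^{-1/\nu}$, we have $2^m\le Cn^\nu$. Outside a set of measure at most $1/2$,
$$\operatorname{dist}(d^jx,\mathcal K)>\max\{d^{j-n},r^m\}\qquad\text{for all }j<n.$$
For such $x$ the $j$-th term of $Q_h(x)$ equals $\phi(d^jx)$, and hence $Q_h(x)\in2^{-m}\Z$. By Theorem \ref{BE}, $|Q_h|\le C\sqrt n$ outside a set of measure at most $1/4$.

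Thus, on a set of measure at least $1/4$, $Q_h$ takes at most $Cn^{1/2+\nu}$ values. One of them is taken on a set of measure at least $cn^{-1/2-\nu}$. As $T=n\log d$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{broise} A. Broise, \emph{Transformations dilatantes de l'intervalle et th\'eor\`emes limites}, Ast\'erisque 238 (1996).
\bibitem{cp} Z. Coelho and W. Parry, \emph{Central limit asymptotics for shifts of finite type}, Israel J. Math. 69 (1990).
\bibitem{ls} A. de Lima and D. Smania, \emph{Central limit theorem for generalized Weierstrass functions}, arXiv:1508.02033.
\bibitem{dolg} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem{dh} D. Dolgopyat and Y. Hafouta, \emph{A Berry--Esseen theorem and Edgeworth expansions for uniformly elliptic inhomogeneous Markov chains}, arXiv:2111.03738.
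\bibitem{ds} D. Dolgopyat and O. Sarig, \emph{Local limit theorems for inhomogeneous Markov chains}, Lecture Notes in Math. 2331, Springer, 2023.
\bibitem{esseen} C.-G. Esseen, \emph{Fourier analysis of distribution functions}, Acta Math. 77 (1945).
\bibitem{feller} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{fl} K. Fernando and C. Liverani, \emph{Edgeworth expansions for weakly dependent random variables}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021), 469--505.
\bibitem{fp} K. Fernando and F. P\`ene, \emph{Expansions in the local and the central limit theorems for dynamical systems}, arXiv:2008.08726.
\bibitem{g1} N. G. Gamkrelidze, \emph{The modulus of continuity of the Weierstrass function}, Mat. Zametki 36 (1984), 35--38.
\bibitem{g2} N. G. Gamkrelidze, \emph{On a probabilistic properties of Takagi's function}, J. Math. Kyoto Univ. 30 (1990), 227--229.
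\bibitem{gs} C. Grotta-Ragazzo and D. Smania, \emph{Birkhoff sums as distributions I: Regularity}, arXiv:2104.04806.
\bibitem{haf} Y. Hafouta, \emph{Non-uniform Edgeworth expansions for weakly dependent random variables and their applications}, arXiv:2511.06414.
\bibitem{hardy} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. 17 (1916).
\bibitem{lalley} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989).
\bibitem{ms} S. Marmi and D. Smania, \emph{Brjuno-like functions for nonlinear expanding maps: fractional derivatives and regularity dichotomies}, arXiv:2601.15105.
\bibitem{pp} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\end{thebibliography}

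\end{document}
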